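# Associators, 2-component string links, and the group $S_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kodani and Nozaki proved that the Kontsevich invariant of 2-component string links depends on the associator in every even degree from 8 on. We give a short proof of their theorem, with explicit links. The key non-vanishing reduces to the fact that two distinct transpositions in $S_3$ do not commute.

## 1. Introduction

Let $\mathbb K$ be a field of characteristic 0, and let $Z_\Phi$ be the Kontsevich invariant defined by an associator $\Phi$ over $\mathbb K$. An associator is *horizontal* if it comes from a Drinfeld associator, a series in the chords $t_{12},t_{23}$. We write $O(k)$ for terms of degree at least $k$, and put
$$\sigma=[t_{12}+t_{23},[t_{12},t_{23}]].$$

Le and Murakami [LM] showed that $Z_\Phi$ is independent of $\Phi$ on links. For 2-component string links, Kodani and Nozaki [KN] showed independence through degree 6. Their main theorem [KN, Theorem 1.2] gives string links $T_n$, $n\ge2$, with the following property. For every $\Phi$ there is an associator $\Phi'$ over $\mathbb K$, horizontal if $\Phi$ is, such that
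$$Z_\Phi(T_n)_{\le 2n+3}=Z_{\Phi'}(T_n)_{\le 2n+3},\qquad Z_\Phi(T_n)_{2n+4}\ne Z_{\Phi'}(T_n)_{2n+4}.\tag{1}$$
Theirs is the only earlier proof I know of. We prove their theorem in a slightly stronger form.

**Theorem.** *Let $T_n$ be the 2-component string links defined in §3.*

*(a) If two associators over $\mathbb K$ satisfy $\Phi'=\Phi+\lambda\sigma+O(4)$ with $\lambda\neq0$, then (1) holds for all $n\ge2$. The universal $\mathfrak{gl}_3$ weight system detects the difference.*

*(b) Every associator $\Phi$ over $\mathbb K$ admits such a $\Phi'$, which can be chosen horizontal if $\Phi$ is.*

**What is new.** We keep the starting idea of [KN]: twist by a diagram of degree 3, and test the result on a string link whose first nontrivial term has degree $2n+1$. We replace each of the three substantial steps of their proof.

- **The commutator.** To show that two diagrams do not commute, [KN] passes to tree diagrams, applies Levine's map to a free Lie algebra, and rewrites the result in a Hall basis. We substitute a diagonal matrix for the legs on one strand and compute in the group algebra of $S_3$.
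- **The links.** [KN] obtains them from a realization theorem for tree diagrams [HM, Proposition 13.1]. We write them down and find their leading terms from one group-ring identity.
- **The horizontal case.** [KN] uses Furusho's twistor lemma [F, Lemma 4.2], together with a further lemma comparing twistors with the $\mathit{GRT}_1$-action. We need neither, because in the relevant degrees our links see only the terms of $\Phi$ of degree at most 3.

## 2. Notation and standard facts

Jacobi diagrams are taken modulo AS, IHX and STU. Strands point downward, products are read from top to bottom, and tangles have the blackboard framing. The operator $\Delta_i$ doubles strand $i$. The operator $\varepsilon_i$ deletes strand $i$, killing any diagram with a leg on it.

We write diagrams in index notation. Each edge carries an index, each trivalent vertex gives a factor $f_{abc}$, and each leg gives a letter $e_a$. The $i$-th tensor factor lists the legs on strand $i$ in order. For example, $t=e_a\otimes e_a$ is the chord joining two strands. The AS relation says that $f_{abc}$ is totally antisymmetric. We read cyclic orders in the direction for which STU becomes
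$$[e_a,e_b]=f_{abc}\,e_c .$$
Until §5 this is only a notation for diagrams.

We use three standard facts about associators, all of which are also used in [KN].

**(A) Definition of $Z_\Phi$** [LM, Theorem 2]. The isotopy invariant $Z_\Phi$ is computed by cutting a tangle into elementary pieces and multiplying their values. A crossing of downward strands contributes $e^{\pm t/2}$. A rebracketing, cup or cap contributes a series with constant term 1, which modulo $O(4)$ depends only on $\Phi$ modulo $O(4)$. Reversing a strand gives a factor $-1$ for each leg on it.

**(B) Twisting** [LM, §7, Theorem 7; CDM, §10.4]. Let $F$ be a series of diagrams on two strands, invariant under their exchange, with $\varepsilon_1F=\varepsilon_2F=1$. Then
$$\Phi^F=(1\otimes F)(\Delta_2F)\,\Phi\,(\Delta_1F)^{-1}(F\otimes1)^{-1}$$
is an associator, and $Z_{\Phi^F}(T)=F\,Z_\Phi(T)\,F^{-1}$ for every 2-component string link $T$.

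**(C) Drinfeld's element of degree 3** [D, §§5–6]. The element $\sigma$ lies in the Lie algebra $\mathfrak{grt}_1$. Its exponential in $\mathit{GRT}_1(\mathbb K)$ sends any horizontal associator $\Phi$ to a horizontal associator $\Phi+\sigma+O(4)$.

## 3. The links

Let $s_1,s_2$ be the positive generators of the braid group on three strands. Define pure braids
$$\alpha=s_1^2,\qquad \beta_0=s_2^2,\qquad \beta_{k+1}=\alpha\beta_k\alpha^{-1}\beta_k^{-1}.$$

A pure 3-braid $\beta$ can be bent into a 2-component string link $\widehat\beta$ as follows. Add a straight fourth strand on the right. Join the bottom ends of strands 2 and 3 by a cup, and the top ends of strands 3 and 4 by a cap. The second component then runs down strand 2, up strand 3 and down strand 4. The trivial braid gives the trivial string link. Set
$$T_n=\widehat{\beta_{2n}}.$$
Both components have framing zero, since $\beta_{2n}$ is a commutator of pure braids. The use of braid commutators follows Stanford [S], and the bending is a variant of the short-circuit closure of [MS].

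Define a combination of chord diagrams of degree $2n+1$ on two strands by
$$G_n=\operatorname{ad}_t^{2n}(1\otimes e_a)\cdot(1\otimes e_a)=\sum_{j=0}^{2n}(-1)^j\binom{2n}{j}\,t^{2n-j}(1\otimes e_a)\,t^j\,(1\otimes e_a).$$

**Lemma 1.** *For every associator $\Phi$ we have $Z_\Phi(T_n)=1-G_n+O(2n+2)$. Moreover, $Z_\Phi(T_n)$ modulo $O(2n+5)$ depends only on $\Phi$ modulo $O(4)$.*

*Proof.* As usual, a double point stands for a positive crossing minus a negative one. Thus $s_i^2-1=s_i(s_i-s_i^{-1})$ is a pure braid with one double point, and its chord diagram is $t_{i,i+1}$. In the group ring,
$$\beta_{k+1}-1=\big((\alpha-1)(\beta_k-1)-(\beta_k-1)(\alpha-1)\big)\,\alpha^{-1}\beta_k^{-1}.$$
By induction, $\beta_k-1$ is an integer combination of pure braids with $k+1$ double points, and the same combination of their chord diagrams is
$$\operatorname{ad}_{t_{12}}^k(t_{23})=\operatorname{ad}_t^k(1\otimes e_a)\otimes e_a.\tag{2}$$

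Take $k=2n$, bend these singular braids, and apply (A). This writes $Z_\Phi(T_n)-1$ as a combination of products. In each product, the $2n+1$ double points contribute factors $e^{t/2}-e^{-t/2}=t+O(2)$, up to the orientation sign. All other factors have constant term 1.

The lowest term is therefore obtained by bending (2). Its single leg on strand 3 becomes the last leg on the second component and acquires a minus sign. This gives $-G_n$.

Changing $\Phi$ by $O(4)$ leaves the $2n+1$ double-point factors unchanged and changes the other factors by $O(4)$. So it changes each product by $O(2n+5)$. ∎

## 4. The twist

Put $h_{abcd}=f_{pab}f_{cpd}$, and let $J$ be the H-shaped diagram of degree 3 given by
$$J=h_{abcd}\;e_ae_c\otimes e_be_d=e_ae_c\otimes[e_p,e_a][e_c,e_p].$$
By AS, $h_{abcd}=h_{badc}=h_{cdab}$. In particular, $J$ is invariant under exchange of the strands. Also $\varepsilon_1J=\varepsilon_2J=0$. The next identity is known [CDM, Example 10.36], and we include its proof.

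**Lemma 2.** *If $F=1+\frac\lambda2J$, then $\Phi^F=\Phi+\lambda\sigma+O(4)$.*

*Proof.* We have $\Phi^F=\Phi+\frac\lambda2\,\partial J+O(4)$, where $\partial J=1\otimes J+\Delta_2J-\Delta_1J-J\otimes1$. The terms of $\partial J$ that miss a strand cancel. Writing $\{u,v\}=uv+vu$, we are left with
$$\partial J=h_{abcd}\big(\{e_a,e_c\}\otimes e_b\otimes e_d-e_a\otimes e_c\otimes\{e_b,e_d\}\big).$$

Since $t_{12}+t_{13}+t_{23}$ commutes with $t_{12}$ and $t_{23}$,
$$\sigma=[[t_{12},t_{23}],t_{13}]=[\,f_{ijk}\,e_i\otimes e_k\otimes e_j,\ e_l\otimes1\otimes e_l\,].$$
Apply the identity $2[u\otimes v,u'\otimes v']=\{u,u'\}\otimes[v,v']+[u,u']\otimes\{v,v'\}$ on strands 1 and 3. After renaming indices,
$$2\sigma=f_{apb}f_{pcd}\,\{e_a,e_c\}\otimes e_b\otimes e_d+f_{pdc}f_{pba}\,e_a\otimes e_c\otimes\{e_b,e_d\}.$$
By AS, the two coefficients are $h_{abcd}$ and $-h_{abcd}$. Hence $\partial J=2\sigma$. ∎

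## 5. The commutator

Let $\mathfrak g=\mathfrak{gl}_3(\overline{\mathbb K})$, with matrix units $E_{ij}$ and enveloping algebra $U$. Now read the $e_a$ as an orthonormal basis of $\mathfrak g$ for the trace form, read the $f_{abc}$ as its structure constants, and sum over repeated indices. This is the universal weight system $W$, an algebra homomorphism from diagrams on two strands to $U\otimes U$ [CDM, Chapter 6]. (Duzhin and Karev [DK] used such weight systems to detect the orientation of string links.) Note that
$$\sum_a e_a\otimes e_a=\sum_{i,j}E_{ij}\otimes E_{ji}.$$

**Lemma 3.** *For $n\ge2$ we have $W([J,G_n])\neq0$.*

*Proof.* Let $X=\operatorname{diag}(x_1,x_2,x_3)=\operatorname{diag}(0,1,3)$. Let $U_r\subset U$ be the span of products of at most $r$ elements of $\mathfrak g$. By the Poincaré–Birkhoff–Witt theorem, $U_r/U_{r-1}=S^r\mathfrak g$. So there is a linear map $w_r\colon U_r\otimes U\to U$ that vanishes on $U_{r-1}\otimes U$ and satisfies
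$$w_r(y_1\cdots y_r\otimes u)=\operatorname{tr}(y_1X)\cdots\operatorname{tr}(y_rX)\,u\qquad(y_i\in\mathfrak g).$$
These maps are multiplicative: $w_{r+s}(\xi\eta)=w_r(\xi)w_s(\eta)$ for $\xi\in U_r\otimes U$ and $\eta\in U_s\otimes U$.

Put
$$Q_n=\sum_{i\ne j}(x_i-x_j)^{2n}E_{ij}E_{ji}\in U.$$
Since $w_1W(t)=\operatorname{tr}(e_aX)e_a=X$ and $[X,E_{ij}]=(x_i-x_j)E_{ij}$, we get
$$w_{2n}W(G_n)=\operatorname{ad}_X^{2n}(e_a)\,e_a=Q_n,\qquad w_2W(J)=[e_p,X][X,e_p]=Q_1 .$$
Thus $w_{2n+2}W([J,G_n])=[Q_1,Q_n]$, and it suffices to show that this is nonzero.

Let $V$ be the standard representation of $\mathfrak g$, with basis $v_1,v_2,v_3$. Let $M\subset V^{\otimes3}$ be spanned by the six vectors $v_i\otimes v_j\otimes v_k$ with $i,j,k$ distinct. Permuting $v_1,v_2,v_3$ makes $M$ the regular representation of $S_3$. Write $\tau_{ij}$ for the transposition of $i$ and $j$.

For $i\neq j$, the operator $E_{ji}$ changes the factor $v_i$ of such a vector to $v_j$. Then $E_{ij}$ changes either of the two factors $v_j$ to $v_i$. Hence
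$$E_{ij}E_{ji}=1+\tau_{ij}\quad\text{on }M.$$
So $Q_n$ acts on $M$ as a scalar plus $2(\tau_{12}+4^n\tau_{23}+9^n\tau_{13})$. The sum $\tau_{12}+\tau_{23}+\tau_{13}$ is central in the group algebra. Therefore $[Q_1,Q_n]$ acts as
$$4\big[\,3\tau_{23}+8\tau_{13},\ (4^n-1)\tau_{23}+(9^n-1)\tau_{13}\big]=4c_n\,[\tau_{23},\tau_{13}],$$
where
$$c_n=3(9^n-1)-8(4^n-1)=24\sum_{j=0}^{n-1}(9^j-4^j).$$
For $n\ge2$ the integer $c_n$ is positive, and $\tau_{23}$ and $\tau_{13}$ do not commute. ∎

## 6. Proof of the theorem

(a) Let $F=1+\frac\lambda2J$ and $Z=Z_\Phi(T_n)$. By Lemma 2, $\Phi'=\Phi^F+O(4)$. The second part of Lemma 1 and (B) give
$$Z_{\Phi'}(T_n)=Z_{\Phi^F}(T_n)+O(2n+5)=FZF^{-1}+O(2n+5).$$
Now $FZF^{-1}-Z=[F-1,Z-1]\,F^{-1}$, and $Z-1=-G_n+O(2n+2)$ by Lemma 1. Hence
$$Z_{\Phi'}(T_n)-Z_\Phi(T_n)=-\tfrac\lambda2\,[J,G_n]+O(2n+5).$$
The commutator is homogeneous of degree $2n+4$, and by Lemma 3 its image under $W$ is nonzero. This proves (a).

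(b) In general, take $\Phi'=\Phi^{1+J/2}$ and apply (B) and Lemma 2. If $\Phi$ is horizontal, take instead the horizontal associator given by (C). ∎

## 7. Consequences

**The KZ associator.** The Knizhnik–Zamolodchikov associator differs from any even horizontal associator by $\pm\zeta(3)(2\pi i)^{-3}\sigma+O(4)$. So part (a) applies to this pair, as in [KN, Remark 1.3].

**Weight systems.** The universal $\mathfrak{sl}_2$ weight system and the standard representations of the classical Lie algebras do not detect the dependence on $\Phi$ [KN, §5]. Part (a) shows that the universal $\mathfrak{gl}_3$ weight system does.

**The Grothendieck–Teichmüller action.** We also recover [KN, Theorem 1.5], that $\mathit{GT}_1(\mathbb K)$ acts nontrivially on proalgebraic 2-component string links. This group acts transitively on the nonempty set of horizontal associators over $\mathbb K$ [D]. Its action on string links satisfies $Z_\Phi(\gamma(T))=Z_{\Phi\cdot\gamma}(T)$ [F]. Choose horizontal $\Phi,\Phi'$ as in (b), and $\gamma$ with $\Phi\cdot\gamma=\Phi'$. Then $\gamma(T_n)\neq T_n$ for every $n\ge2$. The other orientations of the components follow from the reversal rule in (A).
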